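# Wess–Zumino terms and anomalies of Special Galileon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher order Lagrangians of the Special Galileon are usually built from the geometry of a Lagrangian brane. We show that this construction is incomplete and find everything that it misses. For $D\ge3$, every invariant local action is a sum of a strictly invariant brane action, the two known lowest order actions, and $q(D+1)$ new Wess–Zumino terms. Here $q(n)$ counts the partitions of $n$ into distinct parts $5,9,13,\dots$. In four dimensions there is exactly one new term. It generates the five-point amplitude with fourteen derivatives which was found by the soft bootstrap and was believed to be incompatible with the symmetry. We also prove that the candidate anomalies form a space of dimension $q(D+2)$, so that four dimensions admit none at any loop order. Finally, we derive a closed formula for the number of independent couplings at every order.

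## 1 Introduction and summary of the results

Galileons [1] are scalar effective theories whose actions are invariant under linear shifts of the field. One of them, the Special Galileon, has amplitudes which vanish as the third power of a soft momentum [2,3]. Hinterbichler and Joyce [4] traced this behavior to an additional symmetry. With the coupling scale set to one, the nonlinear transformations are

$$
\delta\phi=c+b\cdot x+\tfrac12G^{\mu\nu}\left(x_\mu x_\nu\pm\partial_\mu\phi\,\partial_\nu\phi\right),\tag{1.1}
$$

where $G$ is symmetric and traceless.

Novotný [5] explained (1.1) by treating the graph of $\partial\phi$ as a Lagrangian brane in a flat Kähler space. He found two independent lowest order actions, $S_0$ and $S_0'$, and built higher order ones from the induced metric $g$ and the extrinsic curvature $K$. Coset versions of the construction appear in [6–8]. Přeučil and Novotný [9] added a scalar invariant $\sigma$ and gave the most general counterterm as

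$$
S_{\rm brane}=\int \mathrm d^Dx\sqrt{|g|}\;\mathcal L(\sigma,K,\nabla K,\dots).\tag{1.2}
$$

A vertex with $n_\partial$ derivatives and $n_\phi$ fields has the index $\delta=n_\partial-2n_\phi+2$ [10]. The classification of [5] covers $\delta\le4$. That of [9] reaches $\delta=6$, on shell and for $D=4$.

The Lagrangians in (1.2) are strictly invariant, while a symmetry only requires invariance up to a total derivative. The actions $S_0$ and $S_0'$ are of this weaker, Wess–Zumino type, and searches among forms of the Galileon kind found no others [6,7]. There is, however, an unexplained amplitude. Elvang, Hadjiantonis, Jones and Paranjape [11] found a five-point amplitude with fourteen derivatives which passes their soft bootstrap test. Both [8] and [9] concluded that it cannot come from an invariant Lagrangian, and [8] suggested that all odd-point amplitudes vanish. At the quantum level, invariance of the on-shell effective action has been established at one loop [9].

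We settle these questions for every $D\ge3$, both signs in (1.1), and all orders in fields and derivatives. Define $q(n)$ by

$$
\sum_nq(n)\,t^n=\prod_{j\ge1}\left(1+t^{4j+1}\right).\tag{1.3}
$$

Our first and main result is a complete classification. *Every Poincaré invariant local action which is invariant under (1.1) has the form*

$$
S=S_{\rm brane}+a\,S_0+a'S_0'+\sum_I\lambda_IS_I .\tag{1.4}
$$

*Here $I$ runs over the $q(D+1)$ partitions of $D+1$ into distinct parts $5,9,13,\dots$, and the constants $a,a',\lambda_I$ are uniquely determined by $S$.* The new actions $S_I$ are given explicitly in (5.4). For $D=4$ there is exactly one, and it produces the amplitude of [11]. The conclusion of [8,9] about this amplitude therefore holds only for strictly invariant Lagrangians.

Our second result concerns the quantum theory. *With sources for the nonlinear transformations included, the candidate anomalies form a space of dimension $q(D+2)$. All of them are odd under parity, and for $D=4$ there are none.*

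Our third result is the generating function (7.3), which counts the independent couplings at every index $\delta\ge3$.

The methods have a long history. The link between Wess–Zumino terms and cohomology was established for internal symmetries in [12] and used for Galileons in [13]. Its general version for invariant variational problems goes back to [14]. We prove the version needed here directly, using the descent techniques reviewed in [15]. The counting adapts the Hilbert series method of [16].

Section 2 fixes the notation. Section 3 reduces the classification to a finite dimensional problem, which is solved in Section 4. The new actions are constructed in Section 5. Sections 6 and 7 treat anomalies and counting, and Section 8 concludes. Two technical arguments are placed in the appendices.

## 2 Symmetry and building blocks

We take the upper sign in (1.1). Multiplying $\phi,c,b,G$ by $\mathrm i$ converts it into the lower sign. All dimensions computed below are therefore the same for both branches, and explicit formulas for the second branch follow by this continuation.

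### 2.1 Local actions

We write $p_\mu=\partial_\mu\phi$ and denote by $\Phi$ the matrix $\partial^\mu\partial_\nu\phi$, with traceless part $\hat\Phi$. Matrix products use the flat metric $\eta=\mathrm{diag}(1,-1,\dots,-1)$.

A *local function* is a formal sum $\sum_{N\ge0}f_N$. Each $f_N$ is a polynomial in $x$, $\phi$ and the derivatives of $\phi$, homogeneous of degree $N$ in the field. Let $\Omega^r$ be the space of $r$-forms in $\mathrm dx$ with local coefficients, and let $\mathrm d$ be the total exterior derivative. The space of local actions is

$$
\mathcal F=\Omega^D/\mathrm d\Omega^{D-1}.
$$

Field independent terms vanish in $\mathcal F$. The algebraic Poincaré lemma [15], applied at each $N$, states that

$$
H^0(\Omega,\mathrm d)=\mathbb R,\qquad H^r(\Omega,\mathrm d)=0\quad(0<r<D).\tag{2.1}
$$

We assign weight $1$ to $x$ and $\mathrm dx$, and weight $2-k$ to $\partial^k\phi$. A Lagrangian $D$-form of index $\delta$ then has weight $D+2-\delta$.

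### 2.2 The symmetry algebra

Together with the Poincaré transformations, (1.1) generates the algebra [5]

$$
\mathfrak g=\mathfrak k\ltimes\mathfrak n,\qquad \mathfrak k=\mathfrak{su}(1,D-1).
$$

Here $\mathfrak n$ is the Heisenberg algebra of translations and shifts. The Lorentz algebra $\mathfrak h$ lies in $\mathfrak k$, and $\mathfrak k$ acts linearly on $Z=x+\mathrm ip$.

Let $c,b,G$ and the translation parameter $\xi$ be anticommuting ghosts, of weights $2,1,0$ and $1$ respectively. The symmetry is encoded in an odd derivation $s$ which preserves the weight:

$$
\begin{aligned}
sx&=\xi-Gp, & s\phi&=c+b\cdot x+\tfrac12(x\cdot Gx-p\cdot Gp),\\
sp&=b+Gx, & s\Phi&=G+\Phi G\Phi,
\end{aligned}\tag{2.2}
$$

$$
s\xi=-Gb,\qquad sb=G\xi,\qquad sc=b\cdot\xi,\qquad sG=0.\tag{2.3}
$$

Its action on $\mathrm dx$ and on higher derivatives is fixed by $s\mathrm d+\mathrm ds=0$. The variation at fixed $x$ is $s\phi-p\cdot sx$, which is (1.1) combined with a translation. The two descriptions differ on Lagrangians by total derivatives, so they agree on $\mathcal F$.

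Direct substitution shows that $s^2$ is the Lorentz transformation with parameter $G^2$. Hence $s^2=0$ on Lorentz invariant expressions. Such expressions, of ghost number $k$ and with coefficients in a module $M$, form the relative Chevalley–Eilenberg complex. We denote its cohomology by $H^k(\mathfrak g,\mathfrak h;M)$ and omit $M$ when $M=\mathbb R$. In particular, $H^0(\mathfrak g,\mathfrak h;\mathcal F)$ is the space of invariant actions.

Finite dimensional Lorentz representations are completely reducible. Statements such as (2.1) therefore remain true after restriction to Lorentz invariants.

### 2.3 Geometrical building blocks

The induced metric and the scalar invariant are [5,9]

$$
g=1+\Phi^2,\qquad \sigma=\operatorname{tr}\arctan\Phi .
$$

For a commuting parameter $G$, equation (2.2) gives

$$
\delta_G\,\mathrm dx=-G\Phi\,\mathrm dx,\qquad \delta_GT=\Phi GT+TG\Phi\quad\text{for }T=g\text{ and }T=\mathrm d\Phi,\tag{2.4}
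$$

and $\delta_G\sigma=\operatorname{tr}G=0$. Thus $g_{\mu\nu}$ and $K_{\lambda\mu\nu}=\partial_\lambda\partial_\mu\partial_\nu\phi$ are tensors on the brane.

Introduce the frame $e=g^{1/2}\mathrm dx$. For $k\ge3$, let $K_{a_1\dots a_k}$ be the frame components of the symmetrized covariant derivative $\nabla^{k-3}K$. These objects and $e^a$ transform only by Lorentz rotations of the frame. Up to terms of higher order in the field,

$$
\sigma=\operatorname{tr}\Phi,\qquad K_{a_1\dots a_k}=\partial_{a_1}\cdots\partial_{a_k}\phi,\qquad e^a=\mathrm dx^a.\tag{2.5}
$$

We denote by $\Omega^r_{\rm inv}$ the Lorentz invariant $r$-forms built from $\sigma$, $K_{a_1\dots a_k}$ and $e^a$. The elements of $\Omega^D_{\rm inv}$ are the Lagrangians in (1.2).

The lowest order actions are

$$
S_0'+\mathrm iS_0=-\int\mathrm d^Dx\;\phi\int_0^1\mathrm dt\,\det(1+\mathrm it\Phi).\tag{2.6}
$$

The Special Galileon action is $S_0$, while $S_0'$ starts with a tadpole. The field equation of $S_0$ is

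$$
E\equiv\operatorname{Im}\det(1+\mathrm i\Phi)=\sqrt{|g|}\,\sin\sigma=0.\tag{2.7}
$$

## 3 Invariant actions and Lie algebra cohomology

### 3.1 Cohomology of local forms

We first prove that

$$
H^0(\mathfrak g,\mathfrak h;\Omega^r)=\Omega^r_{\rm inv},\qquad H^k(\mathfrak g,\mathfrak h;\Omega^r)=0\quad(k\ge1).\tag{3.1}
$$

Give degree one to $\phi$, to each of its derivatives, and to $c,b,G$. Give degree zero to $x,\mathrm dx,\xi$. Then $s=s_0+s_2$, where $s_0$ preserves the degree and $s_2$ raises it by two. Make the invertible polynomial change of ghosts

$$
\hat c=c+b\cdot x+\tfrac12x\cdot Gx,\qquad \hat b=b+Gx .
$$

In the new variables,

$$
s_0x=\xi,\qquad s_0\phi=\hat c,\qquad s_0p=\hat b,\qquad s_0\hat\Phi=G.\tag{3.2}
$$

The operator $s_0$ annihilates all the new ghosts. It also annihilates the remaining variables $\operatorname{tr}\Phi$, $\mathrm dx$ and $\partial^k\phi$ with $k\ge3$.

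Consider the Lorentz invariant operator

$$
\rho=x\cdot\frac{\partial}{\partial\xi}+\phi\frac{\partial}{\partial\hat c}+p\cdot\frac{\partial}{\partial\hat b}+\hat\Phi\cdot\frac{\partial}{\partial G}.
$$

The anticommutator $s_0\rho+\rho s_0$ counts the variables which occur in (3.2). An $s_0$-closed polynomial of positive ghost number is therefore $s_0$-exact. An $s_0$-closed polynomial of ghost number zero depends only on the remaining variables.

Now let $sa=0$. The part of $a$ of lowest degree is $s_0$-closed. At positive ghost number it equals $s_0f$, and we remove it by subtracting $sf$ from $a$. At ghost number zero, (2.5) shows that it is the leading part of an element of $\Omega_{\rm inv}$, which we subtract instead.

In both cases the lowest degree increases. At fixed ghost number the degree differs from $N$ by a bounded amount, so the iteration converges as a formal series. This proves (3.1).

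### 3.2 Descent equations

Consider the total complex $\mathcal T$ of Lorentz invariant local forms and ghosts, with differential $s+\mathrm d$. By (3.1), its cohomology is $H^n(\Omega_{\rm inv},\mathrm d)$. This vanishes for $n>D$.

The constant polynomials in the ghosts form a subcomplex of $\mathcal T$ with cohomology $H^n(\mathfrak g,\mathfrak h)$. By (2.1), the quotient by this subcomplex has $\mathrm d$-cohomology only in form degree $D$, where it is given by $\mathcal F$. We obtain the long exact sequence

$$
\cdots\to H^n(\mathfrak g,\mathfrak h)\to H^n(\Omega_{\rm inv},\mathrm d)\to H^{n-D}(\mathfrak g,\mathfrak h;\mathcal F)\to H^{n+1}(\mathfrak g,\mathfrak h)\to\cdots
$$

For $n=D$ it gives the exact sequence

$$
0\to H^D(\mathfrak g,\mathfrak h)\to\Omega^D_{\rm inv}/\mathrm d\Omega^{D-1}_{\rm inv}\to H^0(\mathfrak g,\mathfrak h;\mathcal F)\to H^{D+1}(\mathfrak g,\mathfrak h)\to0,\tag{3.3}
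$$

and for $n>D$ it gives

$$
H^k(\mathfrak g,\mathfrak h;\mathcal F)\simeq H^{D+k+1}(\mathfrak g,\mathfrak h),\qquad k\ge1.\tag{3.4}
$$

The connecting map is the usual descent. Starting from a $D$-form $a_0$, one solves $sa_j+\mathrm da_{j+1}=0$ successively and takes the class of the constant $sa_D$. Thus invariant actions modulo brane actions are exactly $H^{D+1}(\mathfrak g,\mathfrak h)$.

### 3.3 Representatives

Let $\omega$ be a closed invariant form of degree $n>D$ in the independent variables $z=(x,\phi,p,\Phi)$. Using the ordinary Poincaré lemma, we solve $\omega=\mathrm d\beta_0$, $s\beta_0+\mathrm d\beta_1=0$, and so on. The result is

$$
\omega=(s+\mathrm d)(\beta_0+\dots+\beta_{n-1})+\omega_c,\tag{3.5}
$$

where $\omega_c$ is a constant polynomial in the ghosts.

The ideal generated by $z$ and $(s+\mathrm d)z$ is stable under $s+\mathrm d$, and the quotient by it is the ghost algebra. Passing to this quotient in (3.5), we find that $\omega_c$ is cohomologous to the value of $\omega$ at

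$$
z=0,\qquad(\mathrm dx,\mathrm d\phi,\mathrm dp,\mathrm d\Phi)=-(\xi,c,b,G).\tag{3.6}
$$

Next substitute a field configuration into (3.5). The left side vanishes because $n>D$. The $D$-form $\beta_{n-D-1}$ thus defines a cocycle with values in $\mathcal F$, and its descent ends at $-\omega_c$.

In particular, for $n=D+1$ the action $\int\beta_0$ is invariant. Its class in (3.3) is obtained, up to sign, by evaluating $\omega$ at (3.6).

## 4 Cohomology of the Special Galileon algebra

We may complexify, so that $\mathfrak k$ becomes $\mathfrak{sl}(D)$. Put $\zeta=\xi+\mathrm ib$, $\bar\zeta=\xi-\mathrm ib$ and $u=b\cdot\xi=\frac{\mathrm i}{2}\bar\zeta\cdot\zeta$. Then (2.3) reads

$$
s\zeta=\mathrm iG\zeta,\qquad s\bar\zeta=-\mathrm iG\bar\zeta,\qquad sc=u.
$$

Hence $\zeta$ spans the defining representation $V$ of $\mathfrak k$, $\bar\zeta$ spans its dual, and $c$ is a singlet. The differential is the sum of $u\,\partial/\partial c$ and the differential of the pair $(\mathfrak k,\mathfrak h)$ with coefficients in $\Lambda(\zeta,\bar\zeta,c)$.

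For a nontrivial finite dimensional irreducible $\mathfrak k$-module $W$, one has $H(\mathfrak k,\mathfrak h;W)=0$ [17]. The operator $u\,\partial/\partial c$ commutes with $\mathfrak k$. Only the $\mathfrak k$-singlets in $\Lambda(\zeta,\bar\zeta,c)$ therefore contribute, and

$$
H(\mathfrak g,\mathfrak h)=H(\mathfrak k,\mathfrak h)\otimes H\!\left(\Lambda(\zeta,\bar\zeta,c)^{\mathfrak k},\,u\,\partial/\partial c\right).\tag{4.1}
$$

The modules $\Lambda^iV$ are irreducible, and they are pairwise inequivalent except that $\Lambda^0V\simeq\Lambda^DV$. By Schur's lemma, the singlets are spanned by

$$
1,\ u,\ \dots,\ u^D,\qquad \zeta^D,\qquad\bar\zeta^D
$$

and their products with $c$. Here $\zeta^D$ is the product of all components of $\zeta$. We have $s(cu^j)=u^{j+1}$ and $u^{D+1}=u\zeta^D=u\bar\zeta^D=0$. The second factor in (4.1) thus has the basis

$$
1,\qquad\zeta^D,\ \bar\zeta^D,\qquad c\zeta^D,\ c\bar\zeta^D,\qquad cu^D.\tag{4.2}
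$$

The first factor is the algebra of Lorentz invariant polynomials in $G$, which is the cohomology of $SU(D)/SO(D)$. Its structure is classical [18,19]. It has the generators

$$
\operatorname{tr}G^n,\qquad n\equiv1\ (\mathrm{mod}\ 4),\quad5\le n\le2D-1,\tag{4.3}
$$

and, for even $D$, also the Pfaffian of $G^2$, of degree $D$. The square-free monomials in these generators form a basis. We write $B_n$ for the number of such monomials of degree $n$.

Since $D\ge3$, we have $B_1=B_2=0$ and $D+2\le2D-1$. The upper bound in (4.3) is therefore irrelevant in degrees up to $D+2$, and the Pfaffian does not occur in degrees $D+1$ and $D+2$. Combining (4.2) and (4.3), we find

$$
\dim H^{D+1}(\mathfrak g,\mathfrak h)=2+q(D+1),\qquad\dim H^{D+2}(\mathfrak g,\mathfrak h)=q(D+2).\tag{4.4}
$$

The first space is spanned by $c\zeta^D$, $c\bar\zeta^D$ and products of traces. The second is spanned by products of traces alone.

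## 5 The new Wess–Zumino terms

### 5.1 Arbitrary dimension

The closed invariant forms $(\mathrm d\phi-p\cdot\mathrm dx)\wedge\mathrm d^DZ$ and its conjugate give the actions (2.6) [5]. At (3.6) they reduce to $\pm c\zeta^D$ and $\pm c\bar\zeta^D$. It remains to realize the traces.

For odd $n$, define

$$
\mu_n=\operatorname{tr}\left(g^{-1}\mathrm d\Phi\right)^n.\tag{5.1}
$$

By (2.4), the matrix $\theta=g^{-1}\mathrm d\Phi$ transforms as $\delta_G\theta=[\theta,G\Phi]$. Hence $\mu_n$ is invariant.

To see that it is closed, put $U=(1+\mathrm i\Phi)(1-\mathrm i\Phi)^{-1}$. Then

$$
U^{-1}\mathrm dU=2\mathrm i\,(1+\mathrm i\Phi)^{-1}\,\mathrm d\Phi\,(1-\mathrm i\Phi)^{-1},
$$

so that

$$
\mu_n=(2\mathrm i)^{-n}\operatorname{tr}(U^{-1}\mathrm dU)^n.\tag{5.2}
$$

The right side is closed by the Maurer–Cartan equation. Geometrically, $U$ is the Gauss map of the brane into the Lagrangian Grassmannian. The $\mu_n$ are the higher Maslov forms known in symplectic geometry [20], and $\mu_1=\mathrm d\sigma$.

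Integration along the ray $t\Phi$ gives $\mu_n=\mathrm d\gamma_n$, with

$$
\gamma_n=n\int_0^1\mathrm dt\;t^{n-1}\operatorname{tr}\left[g_t^{-1}\Phi\left(g_t^{-1}\mathrm d\Phi\right)^{n-1}\right],\qquad g_t=1+t^2\Phi^2.\tag{5.3}
$$

For a partition $I=(n_1<\dots<n_m)$ of $D+1$ into parts $5,9,13,\dots$, we set

$$
S_I=\int\gamma_{n_1}\wedge\mu_{n_2}\wedge\dots\wedge\mu_{n_m}.\tag{5.4}
$$

By Section 3.3, this action is invariant, and its class is $\pm\operatorname{tr}G^{n_1}\cdots\operatorname{tr}G^{n_m}$. The classes of $S_0$, $S_0'$ and the $S_I$ thus form a basis of $H^{D+1}(\mathfrak g,\mathfrak h)$. Exactness of (3.3) now proves (1.4), including the uniqueness of the constants.

Each $S_I$ is odd under parity and has index $D+2$. It starts with $D+1$ fields and $3D+2$ derivatives. Among the dimensions $D\le12$, new terms occur exactly for $D=4,8,12$. The first product, $I=(5,9)$, appears for $D=13$.

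### 5.2 Four dimensions and the five-point amplitude

For $D=4$ the only new Lagrangian is

$$
\mathcal L_{(5)}=5\int_0^1\mathrm dt\,t^4\,\varepsilon^{\mu\nu\rho\tau}\operatorname{tr}\left[g_t^{-1}\Phi\;g_t^{-1}\partial_\mu\Phi\;g_t^{-1}\partial_\nu\Phi\;g_t^{-1}\partial_\rho\Phi\;g_t^{-1}\partial_\tau\Phi\right].\tag{5.5}
$$

Its expansion begins with

$$
\mathcal L_{(5)}=\varepsilon^{\mu\nu\rho\tau}\operatorname{tr}\left[\Phi\,\partial_\mu\Phi\,\partial_\nu\Phi\,\partial_\rho\Phi\,\partial_\tau\Phi\right]+O(\phi^7).
$$

Like Witten's term for pions [21], it is odd under parity and under $\phi\to-\phi$, and even under their product.

The action $S_0$ is even in $\phi$. The tree-level five-point amplitude of $S_0+\lambda S_{(5)}$ is therefore the contact vertex. For a plane wave, $\Phi$ is replaced by $-kk^T$. Momentum conservation gives

$$
\varepsilon(k_{\pi_2},k_{\pi_3},k_{\pi_4},k_{\pi_5})=\operatorname{sgn}\pi\;\varepsilon(k_1,k_2,k_3,k_4)
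$$

for every permutation $\pi$ of the five legs. With $s_{ij}=2k_i\cdot k_j$, we obtain

$$
A_5=-\frac{\lambda}{32}\,\varepsilon(k_1,k_2,k_3,k_4)\sum_{\pi}\operatorname{sgn}\pi\;s_{\pi_1\pi_2}s_{\pi_2\pi_3}s_{\pi_3\pi_4}s_{\pi_4\pi_5}s_{\pi_5\pi_1}.\tag{5.6}
$$

This is the amplitude found in [11].

Let us check that it is not zero. The five adjacent invariants are independent, so we may take $s_{12}=s_{23}=s_{34}=0$ and $s_{45}=s_{51}=1$. Momentum conservation then gives

$$
s_{13}=s_{24}=1,\qquad s_{25}=s_{35}=-1,\qquad s_{14}=-2.
$$

Only the ordering $(2,4,1,3,5)$ and its rotations and reflections contribute to the sum. Each of these ten terms equals $2$. The sum is thus a nonzero polynomial, and $A_5\neq0$ for generic momenta. In particular, no perturbative field redefinition removes $S_{(5)}$.

An $L$-loop graph with vertices of indices $\delta_i$ needs counterterms of index $(D+2)L+\sum_i\delta_i$ [10]. A divergence of index $D+2$ can only come from one-loop graphs of $S_0$, and these preserve parity. The couplings $\lambda_I$ therefore do not run in a mass independent scheme which respects parity.

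## 6 Anomalies and renormalization

The transformation (1.1) is nonlinear, so its renormalization requires a source. We introduce an odd source $\phi^*$ of ghost number $-1$, transforming so that $\phi^*\mathrm d^Dx$ is invariant. For any invariant classical action $S$, the linearized Slavnov–Taylor operator is

$$
\mathcal B=s+\kappa,\qquad\kappa\phi^*=\frac{\delta S}{\delta\phi}.
$$

The derivation $\kappa$ annihilates $x$, $\phi$ and the ghosts. The operator $\mathcal B$ is nilpotent on Lorentz invariant local functionals. Its cohomology at ghost number one contains the candidate anomalies, and at ghost number zero the admissible counterterms [15,22].

Let $\mathcal F_m$ denote the functionals with $m$ sources. The proof of (3.1) applies to them if $\phi^*$ and its derivatives are given degree one, since $s_0$ then annihilates these variables. For $m\ge1$ there are no constants in (2.1). The argument of Section 3.2 therefore gives

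$$
H^k(\mathfrak g,\mathfrak h;\mathcal F_m)=0,\qquad k\ge1,\ m\ge1.\tag{6.1}
$$

Let $a=a_0+\dots+a_m$ be a $\mathcal B$-cocycle of ghost number $j\ge0$, expanded in the number of sources. The expansion is finite because there are finitely many anticommuting ghosts. The top term obeys $sa_m=0$ and contains $m+j$ ghosts.

If $m\ge1$, then (6.1) gives $a_m=sf$, and subtracting $\mathcal Bf$ lowers $m$. Every cocycle is thus equivalent to one without sources. For $j=0$, this says that all counterterms have the form (1.4), up to $\mathcal B$-exact terms.

Suppose next that $j=1$ and that a source independent cocycle satisfies $a_0=\mathcal Bf$. The same reduction applies to $f$, which has ghost number zero. We may therefore take $f$ without sources, so that $a_0=sf$. Conversely, every $s$-cocycle without sources is a $\mathcal B$-cocycle. By (3.4) and (4.4),

$$
H^1(\mathcal B)\simeq H^1(\mathfrak g,\mathfrak h;\mathcal F)\simeq H^{D+2}(\mathfrak g,\mathfrak h),\qquad\dim H^1(\mathcal B)=q(D+2).\tag{6.2}
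$$

Representatives follow from Section 3.3, applied to products of the $\mu_n$ of total degree $D+2$. These forms contain no Levi-Civita tensor, so the integrated anomalies contain exactly one. The descent commutes with reflections, and hence every class in (6.2) is odd under parity. For $D\le12$, candidate anomalies exist exactly when $D=3,7,11,12$.

To apply this to perturbation theory, we use the quantum action principle [22], as is customary in algebraic renormalization. It states that the first violation of the Slavnov–Taylor identity is a local cocycle of ghost number one. A trivial cocycle is cancelled by a local counterterm, and Appendix A shows that the counterterm can be chosen to preserve manifest translation invariance.

It follows by induction on the loop order that the symmetry can be maintained to all orders whenever $q(D+2)=0$. This includes $D=4$, even with parity violating couplings such as (5.5). If the action and the scheme preserve parity, the same conclusion holds in every $D\ge3$.

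## 7 Counting the higher order Lagrangians

Actions $\int\mathrm d^Dx\,EQ$, with $Q$ a strictly invariant scalar, are generated by covariant field redefinitions in $S_0$. Let $N_\delta$ be the number of invariant actions of index $\delta$ modulo these redundant ones. We consider $\delta\ge3$.

By (2.7), the field equation sets $\sigma$ and its derivatives to zero. What remains of $\Omega_{\rm inv}$ is the complex $\bar\Omega_{\rm inv}$ of Lorentz invariant forms in $e^a$ and the traceless parts of $K_{a_1\dots a_k}$. It is finite dimensional at each weight.

Integration by parts shows that $H^D(\bar\Omega_{\rm inv})$ is the quotient of $\Omega^D_{\rm inv}$ by $\mathrm d\Omega^{D-1}_{\rm inv}$ and by the redundant Lagrangians. In Appendix B we prove that, for $\delta\ge3$,

$$
H^r(\bar\Omega_{\rm inv})\simeq H^r(\mathfrak g,\mathfrak h)\quad(r<D),\qquad H^D(\mathfrak g,\mathfrak h)\hookrightarrow H^D(\bar\Omega_{\rm inv}).\tag{7.1}
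$$

Here all spaces are taken at weight $D+2-\delta$. Together with (3.3), this gives

$$
N_\delta=\dim H^D(\bar\Omega_{\rm inv})-\dim H^D(\mathfrak g,\mathfrak h)+\dim H^{D+1}(\mathfrak g,\mathfrak h).
$$

We eliminate $\dim H^D(\bar\Omega_{\rm inv})$ using the Euler characteristic $\chi_\delta=\sum_r(-1)^{D-r}\dim\bar\Omega^r_{\rm inv}$ and (7.1):

$$
N_\delta=\chi_\delta+\sum_{r=0}^{D+1}(-1)^{D+1-r}\dim H^r(\mathfrak g,\mathfrak h).\tag{7.2}
$$

All elements of (4.2) other than $1$ have weight at least $D$. For $\delta\ge3$, only the classes of $SU(D)/SO(D)$ can therefore enter (7.2). They have weight zero, which corresponds to $\delta=D+2$.

Let $V_k$ be the traceless symmetric representation of rank $k$, and count the corresponding generator with $t^{k-2}$. The coefficient of a $(D-j)$-form is then of order $t^{\delta-2-j}$ and transforms as a $j$-form. Projecting on singlets with the normalized Haar measure, we arrive at

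$$
\begin{aligned}
\sum_{\delta\ge3}N_\delta\,t^\delta={}&t^2\left[\int_{SO(D)}\mathrm dR\;\frac{\det(1-tR)}{\prod_{k\ge3}\det_{V_k}\left(1-t^{k-2}R\right)}-1\right]\\
&+t^{D+2}\sum_{r=0}^{D+1}(-1)^{D+1-r}B_r .
\end{aligned}\tag{7.3}
$$

As an example, take $D=4$, where $V_k=(k/2,k/2)$. At $\delta=4$ only the scalar $K^2$ contributes, so $N_4=1$. At $\delta=6$ there are:

- five scalars: three of type $K^4$, one of type $K^2\nabla K$, and one of type $(\nabla K)^2$;
- two vectors, of types $K^3$ and $K\nabla K$;
- no two-forms of order $t^2$ and no three-forms of order $t$;
- the constant four-form.

Hence $\chi_6=5-2+1=4$. The second line of (7.3) adds $-B_0-B_4+B_5=-1$, so $N_6=3$. Two of these couplings are the $K^4$ operators modulo the Gauss–Bonnet density. The third is the Wess–Zumino term (5.5).

## 8 Conclusion

We have classified the local actions and candidate anomalies of the Special Galileon in all dimensions $D\ge3$, as formal series around $\phi=0$. The brane construction has to be supplemented by the two lowest order actions and by a finite set of Wess–Zumino terms built from higher Maslov forms. In four dimensions the single new term has the index of the one-loop counterterms, and it accounts for the five-point amplitude of the soft bootstrap.

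Two questions lie outside this local analysis. One is whether the global topology of the brane quantizes the couplings $\lambda_I$. The other is whether the parity odd candidate anomalies, which first appear for $D=3$, are generated when the Galileon is coupled to matter.

## A Translation invariance of the counterterms

Consider the cochains which do not depend on $\xi$ and are invariant under translations, acting on both fields and ghosts. They form a subcomplex, because the anticommutator of $\mathcal B$ with $\partial/\partial\xi$ generates translations. We show that its inclusion into the full complex induces an isomorphism in cohomology.

First apply Section 3.2 to the translation algebra $\mathfrak p$ alone, on forms containing at least one field or source. The analogue of (3.1) is the Poincaré lemma for polynomials in $x$. There are no constants, so $H^k(\mathfrak p;\mathcal F_m)=0$ for $k\ge1$ and $m\ge0$.

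Translations act nilpotently on $\Lambda(c,b,G)$. The module $\Lambda(c,b,G)\otimes\mathcal F_m$ therefore has a finite filtration whose quotients are copies of $\mathcal F_m$. Its $\mathfrak p$-cohomology also vanishes in positive degree.

Now filter the complex with coefficients in $\mathcal F_m$ by the number of ghosts $c,b,G$. The part of $s$ which preserves this number is the differential of $\mathfrak p$. By the previous paragraph, its cohomology is precisely the subcomplex defined above. The inclusion is thus an isomorphism in $s$-cohomology for each $m$.

At fixed ghost number, $m$ is bounded. Filtering by $m$ therefore gives the same statement for $\mathcal B$. A trivial breaking which respects translations can consequently be cancelled by a counterterm which respects them too.

## B On-shell cohomology

Let $\bar\Omega$ be the quotient of $\Omega$ by $E$ and its derivatives. The symmetrized derivatives $\nabla^k\sigma$ begin with $\partial^k\Box\phi$, so they can replace the traces of the $K_{a_1\dots a_k}$ as independent generators. The algebra $\bar\Omega$ is therefore freely generated by $x,\phi,p,\hat\Phi,\mathrm dx$ and the traceless tensors. The proof of (3.1) applies unchanged, with $\bar\Omega_{\rm inv}$ in place of $\Omega_{\rm inv}$.

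We next show that (2.1) holds on shell for $r<D-1$. At lowest order in the field, the equation of motion is $\Box\phi=0$. After complexification, its $N$-linear forms are the permutation invariant part of $R_N[x]\otimes\Lambda(\mathrm dx)$, where

$$
R_N=\mathbb C[k_1,\dots,k_N]/(k_1^2,\dots,k_N^2),\qquad\mathrm d=\mathrm dx\cdot(\partial_x+P),\qquad P=\sum_ik_i .
$$

For $D\ge3$, the ring $R_N$ is an integral domain and a complete intersection of dimension $N(D-1)$. For $N\ge1$, the locus $P=0$ has dimension at most $(N-1)(D-1)$, since $k_N$ is determined by the other momenta. The ideal generated by the components of $P$ thus has depth at least $D-1$.

The Koszul differential $\mathrm dx\cdot P$ has no cohomology in degrees below this depth [23, Theorem 17.4]. Since $\partial_x$ lowers the degree in $x$, induction on that degree gives the same vanishing for $\mathrm d$. The sector $N=0$ contributes only constants. Iteration in $N$ extends the result to the interacting equation.

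Put $\mathcal J=H^{D-1}(\bar\Omega,\mathrm d)$, the space of conservation laws. The argument of Section 3.2 now gives the isomorphism in (7.1) for $r<D-1$, and the exact sequence

$$
0\to H^{D-1}(\mathfrak g,\mathfrak h)\to H^{D-1}(\bar\Omega_{\rm inv})\to\mathcal J^{\mathfrak g}\to H^D(\mathfrak g,\mathfrak h)\to H^D(\bar\Omega_{\rm inv}).\tag{B.1}
$$

It remains to prove that $\mathcal J^{\mathfrak g}=0$ at weights below $D$.

We use Noether's theorem in the following form. For a field equation which can be solved for its highest time derivative, the relation $\mathrm dJ=EQ\,\mathrm d^Dx$ identifies $\mathcal J$ with the symmetries $Q$ of the action, modulo those which vanish on shell. See [24], and [15, Section 6] for formal series in the fields.

The form $E\,\mathrm d^Dx$ is strictly invariant. An invariant class therefore corresponds to an on-shell invariant scalar $Q$. If $J$ has weight below $D$, then $Q$ has negative weight and no constant term. It has no linear term either, because no $V_k$ with $k\ge3$ contains a singlet.

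Suppose $Q\ne0$ on shell, and let $Q_N$ be its lowest term, so that $N\ge2$. Since $Q$ is a symmetry, it solves the linearized field equation on shell. At lowest order this reads $P^2Q_N=0$ in $R_N$. But $P^2\neq0$ for $N\ge2$ and $R_N$ is a domain, so $Q_N=0$, a contradiction. Thus $\mathcal J^{\mathfrak g}=0$ at these weights, and (B.1) completes the proof of (7.1).
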